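# The directed Oberwolfach problem with at most one odd table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let F be a disjoint union of directed cycles on n vertices, at most one of which has odd length. We prove that the complete symmetric digraph K\*ₙ decomposes into copies of F unless F is a single cycle of length 4 or 6. In particular, this completes the solution of the directed Oberwolfach problem for tables of even lengths. We also solve the original, undirected problem whenever exactly one table has odd length and that length is at least 11.

## 1. Introduction

Write F = [n₁, …, n_c] for the disjoint union of directed cycles of lengths nᵢ ≥ 2, and |F| for its order. An *F-factor* of a digraph is a spanning subdigraph isomorphic to F. Call F *solvable* if K\*ₙ, with n = |F|, decomposes into F-factors. The directed Oberwolfach problem asks which F are solvable.

The best previous results are the following. We use all of them.

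**(A) Equal tables.** If all cycles of F have the same length, then F is solvable unless it is [4], [6] or [3,3]. This is the work of many authors, completed by Lacaze-Masmonteil [11].

**(B) Two tables.** Every F with two cycles is solvable, except [3,3]. Kadri and Šajna [9] proved this apart from the families [4,2ℓ] and [6,2ℓ], which were settled by Horsley and Lacaze-Masmonteil [8].

**(C) Even tables, n ≡ 2 (mod 4).** If all cycles of F are even and |F| ≡ 2 (mod 4), then F is solvable unless F = [6]. This is the main theorem of a 2026 preprint of Burgess, Danziger and Lacaze-Masmonteil [3], which leaves the case |F| ≡ 0 (mod 4) open.

**(D) One long table** [9, Theorem 1.6]. Suppose F₁ is solvable, has order s, and has a odd cycles. If t > s and a ≤ 2⌊t/2⌋ − s, then F₁ ∪ [t] is solvable.

**(E) Small orders.** Every F of order at most 17 is solvable, except [4], [6] and [3,3] (Kadri and Šajna, and Quirion; see [3, Theorem 1.4]). Every F without 2-cycles and of odd order between 13 and 99 is solvable. The latter follows from the undirected solutions for these orders ([12] and earlier work; see [9, Theorem 1.1]) by orienting each factor both ways.

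The problem is also solved for all sufficiently large n, with no explicit threshold [5, 10].

Our main result has no restriction on the order, the number of tables, or their sizes.

**Theorem 1.** *Let F be a disjoint union of directed cycles, at most one of which has odd length. Then F is solvable if and only if F ∉ {[4], [6]}.*

Theorem 1 extends the theorems of [8] and [3] by two complete cases:

- all tables even and n ≡ 0 (mod 4), the case left open in [3];
- one odd table of any length together with arbitrary even tables.

The proof is recursive and builds on the joining construction of Kadri and Šajna [9, Proposition 5.1]. That construction uses a cyclically symmetric family of paths. We replace cyclic symmetry by a counting condition. This lets us break unwanted factors, including those supplied by Häggkvist's lemma, into single arcs and distribute them among the other factors.

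For the undirected problem, the case of even tables is due to Häggkvist [6] and Bryant and Danziger [2]. Burgess, Danziger and Traetta [4] allow one odd table that is large in terms of the other tables. Distributing spare edges in a similar way gives an absolute bound.

**Theorem 2.** *Let F be a simple 2-regular graph of order n with exactly one odd cycle, and suppose that this cycle has length at least 11. Then Kₙ decomposes into copies of F.*

We need two facts about circulant graphs. Let Circ(m; S) be the graph on Z_m in which two vertices are adjacent when their difference lies in ±S.

**(F)** A connected 4-regular graph Circ(m; {a,b}) decomposes into Hamilton cycles [1]. So does a 6-regular graph Circ(m; {a,b,c}) with m even and gcd(m,a,b)·gcd(m,c) = 2 ([13]; see [9, Theorem 2.2]).

In Sections 2–4, paths are directed and length means number of arcs. We identify a factor with the permutation that sends each vertex to its out-neighbour.

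## 2. Joining two solutions

Let D be a digraph on a vertex set Y. A *balanced path system of type* (λ₁, …, λ_p) in D is a decomposition of its arcs into paths P(y,i), for y ∈ Y and 1 ≤ i ≤ p, such that:

1. P(y,i) has length λᵢ ≥ 1;
2. for each y, the paths P(y,1), …, P(y,p) are vertex-disjoint;
3. for each i, every vertex of Y is the first vertex of exactly one P(y,i) and the last vertex of exactly one P(y,i).

Give a path of length λ the *weight* λ + 2. A type *fits* F if its entries can be assigned to the cycles of F so that the total weight assigned to each cycle is at most the length of that cycle and has the same parity.

**Lemma 3.** *Let F = F₁ ∪ F₂, where |F₁| = s, |F₂| = t and 2 ≤ s ≤ t. Suppose that F₁ is solvable. Suppose also that K\*ₜ decomposes into s − 1 F₂-factors and a digraph D having a balanced path system whose type fits F. Then F is solvable.*

*Proof.* Let Y be the vertex set of K\*ₜ, and let X = {∞₁, …, ∞ₛ} be disjoint from Y. Pair the s − 1 given F₂-factors with the s − 1 factors of a solution for F₁ on X. This gives s − 1 F-factors on X ∪ Y. It remains to cover D and the arcs between X and Y.

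Every vertex of D has out-degree t − s, so λ₁ + ⋯ + λ_p = t − s. Let H_y be the spanning subdigraph of D formed by P(y,1), …, P(y,p). It has s components, of which s − p are isolated vertices.

A given vertex has out-degree 0 in exactly s of the H_y. By condition 3, it is the last vertex of a nontrivial path in exactly p of them. Hence it is isolated in exactly s − p of them.

The bipartite graph joining each H_y to its isolated vertices is therefore (s − p)-regular. By König's theorem it splits into perfect matchings. Use these to label the isolated vertices of H_y as paths P(y,p+1), …, P(y,s) of length 0. Condition 3 now holds for all 1 ≤ i ≤ s.

The s paths of H_y have total weight (t − s) + 2s = |F|, and each trivial path has weight 2. Since the type fits F, we can partition {1, …, s} into sets whose total weights are exactly the cycle lengths of F. Let σ be a permutation whose orbits are these sets. For each i, add to H_y the two arcs

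(last vertex of P(y,i)) → ∞ᵢ → (first vertex of P(y,σ(i))).

The result is an F-factor. By condition 3, these t factors use every arc between X and Y exactly once. ∎

When s and t are close, any solution for F₂ supplies a path system.

**Lemma 4.** *Let F₂ be solvable of order t, let 2 ≤ s ≤ t, and put k = t − s. If t ≥ 8(k − 1), then K\*ₜ decomposes into s − 1 F₂-factors and a digraph with a balanced path system of type (1, …, 1), with k entries.*

*Proof.* Keep s − 1 factors of a solution. We distribute the other k factors, one at a time, among t initially empty matchings, giving each matching one arc of each factor.

Suppose i ≤ k − 1 factors have been distributed. Each matching covers 2i vertices, and each vertex is covered by 2i matchings. So each matching meets at most 4i arcs of the next factor, and each of those arcs meets at most 4i matchings.

Join a matching to an arc when they are vertex-disjoint. This bipartite graph has two parts of size t and minimum degree at least t − 4i ≥ t/2. By Hall's theorem it has a perfect matching, which distributes the next factor. Condition 3 holds because each factor is a permutation. ∎

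## 3. Path systems when all cycles of F₂ are even

Let Y = Z_m × Z₂. *Column i* is {i} × Z₂, and the *twin* of y ∈ Y is y′ = y + (0,1). The *difference* of an arc x → y is y − x. For a graph G on Z_m, let G[2] be the graph on Y in which each edge of G is replaced by all four edges between the corresponding columns. Let G[2]\* be its symmetric digraph.

The next lemma is Häggkvist's [6], extended to 2-cycles in [3]. We include a proof because we need the additional properties stated.

**Lemma 5.** *Let m ≥ 3, let C_m = Circ(m; {1}), and let F₂ have order 2m and only even cycles. Then C_m[2]\* decomposes into four F₂-factors, each having exactly one arc in each direction between any two consecutive columns. If F₂ has no 2-cycle, the factors can be chosen to be A, A⁻¹, B, B⁻¹.*

*Proof.* Let F₂ = [2ℓ₁, …, 2ℓ_c]. Mark the columns 0, ℓ₁, ℓ₁ + ℓ₂, …. Put μᵢ = 1 if column i is marked and μᵢ = 0 otherwise.

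There are three nonzero linear maps Z₂² → Z₂. Choose one, fᵢ, for each i ∈ Z_m, so that fᵢ ≠ fᵢ₊₁. Given v ∈ Z₂², write aᵢ = (i, fᵢ(v)). For consecutive marked columns p and p + ℓ, take the directed 2ℓ-cycle

(a′_p, a_{p+1}, …, a_{p+ℓ}, a′_{p+ℓ−1}, …, a′_{p+1}).

These cycles form an F₂-factor S_v. Its arcs between columns i and i + 1 are

(i, fᵢ(v) + μᵢ) → (i+1, fᵢ₊₁(v)) and (i+1, fᵢ₊₁(v) + 1 + μᵢ₊₁) → (i, fᵢ(v) + 1).

The map v ↦ (fᵢ(v), fᵢ₊₁(v)) is a bijection, so the four factors S_v decompose C_m[2]\*.

If F₂ has no 2-cycle, no two marked columns are adjacent. Use one map f at all marked columns, and alternate the other two maps between them. Let w be the nonzero vector with f(w) = 0. Then fᵢ(w) = 1 + μᵢ for every i, and the displayed arcs show that S_{v+w} = S_v⁻¹. ∎

For integers s ≥ 5 and t = 2m with k = t − s ≥ 3, define

- d = ⌈(s − 1)/4⌉ and j = 4d − (s − 1) ∈ {0,1,2,3};
- r = ⌊(m − 1)/2⌋ − d;
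- e = j + 1 if m is odd, and e = j + 3 if m is even.

The integer k − j = 2m − 1 − 4d is nonnegative and odd. Hence 2d ≤ m − 1 and r ≥ 0. Direct substitution gives

**k = 4r + e.**

**Lemma 6.** *Let F₂ have order t = 2m and only even cycles, and let k = t − s ≥ 3. Assume one of the following:*

- *(a) s ≥ 9, F₂ has no 2-cycle, and m is odd if s ≡ 2 (mod 4);*
- *(b) s = 5 and m is odd;*
- *(c) s = 8 and t = 12.*

*Then K\*ₜ decomposes into s − 1 F₂-factors and a digraph with a balanced path system whose type consists of*

- *two entries 2r, omitted if r = 0;*
- *⌊e/2⌋ entries 2;*
- *one entry 1 if e is odd.*

*Proof.* We work on Y = Z_m × Z₂ and treat (a) and (b) first.

**Step 1: the factors.** The graph G = Circ(m; {1, …, d}) decomposes into d Hamilton cycles. To see this, split its differences as follows and apply (F):

- {1}, {2,3}, {4,5}, … if d is odd;- {1,2} if d = 2;
- {1}, {2,3,4}, {5,6}, … if d ≥ 4 is even. When m is odd, split {2,3,4} further into {2} and {3,4}.

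If j > 0 then d ≥ 3, so C_m itself is one of the Hamilton cycles.

By Lemma 5, G[2]\* decomposes into 4d = s − 1 + j F₂-factors. Set aside j *spare* factors, all from C_m[2]\*, as follows:

- if j ≥ 2, the factors A and B of Lemma 5 are spare;
- if j is odd, the factor S = A⁻¹ is spare.

Keep the other s − 1 factors.

The path system must cover:

- the spare factors;
- the differences (±x, ε) with d < x ≤ d + r and ε ∈ Z₂;
- the difference (0,1);
- when m = 2h is even, the differences (h,0) and (h,1).

**Step 2: the long paths.** Define v₀, …, v_r by v_{2i} = −i and v_{2i+1} = d + 1 + i. Then

δᵢ := vᵢ − vᵢ₋₁ = (−1)^{i+1}(d + i).

The vᵢ and the set R = {1, …, d} together form an interval I of d + r + 1 = ⌈m/2⌉ integers, with v_r at one end.

Let θ(x) = x + h if m = 2h, and θ(x) = 2v_r − x if m is odd. Modulo m, the intervals I and θ(I) are disjoint when m is even, and meet only in v_r when m is odd. Put wᵢ = θ(vᵢ) and write θ(R) = {b, …, b + d − 1}. Thus b = h + 1 when m is even.

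If r ≥ 1, let εᵢ = m + r − 1 − i (mod 2), and define

U = (v₀,0), …, (v_{r−1},0), (v_r,0), (v_{r−1},1), …, (v₀,1),

V = (w₀,ε₀), …, (w_{r−1},ε_{r−1}), (w_r,1), (w_{r−1},ε_{r−1}+1), …, (w₀,ε₀+1).

These are vertex-disjoint paths of length 2r, and they avoid all columns in R ∪ θ(R). For either parity of m, their differences are:

- for U: (±δᵢ,0) for 1 ≤ i < r, together with (δ_r,0) and (−δ_r,1);
- for V: (±δᵢ,1) for 1 ≤ i < r, together with (δ_r,1) and (−δ_r,0).

Assign U + y and V + y to each y ∈ Y. These translates cover each arc of difference (±x, ε), with d < x ≤ d + r, exactly once.

**Step 3: the short paths.** Let y lie in column i. We assign further paths to y inside the two disjoint sets of columns i + R and i + θ(R). The long paths of y avoid these columns.

**(i)** If j ≥ 2, put z = y + (2,0) and assign the path

A⁻¹(z), z, B(z).

Its ends are distinct because A⁻¹ and B are arc-disjoint. It lies in columns i+1, i+2, i+3 and avoids z′. As y varies, these paths cover A and B.

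**(ii)** If j is even, put u = y + (b,0) and assign the single arc u → u′.

If j is odd, S has exactly two arcs between columns i + b and i + b + 1. Give one to y and the other to y′. If y receives u → S(u), assign to y the path

u, S(u), S(u)′.

This path lies in those two columns and avoids u′.

In both cases y ↦ u is a bijection of Y. So these paths cover the difference (0,1), and also S when j is odd.

**(iii)** If m = 2h, assign the path

x + (h,0), x, x + (h,1),

where x is chosen as follows. Our hypotheses exclude j = 3 when m is even.

- If j ∈ {0,2}, take x = y + (2,1). This vertex is not used in (i). The ends of the path lie in column i + h + 2, whereas (ii) uses only column i + h + 1. These columns are available because d ≥ 2.
- If j = 1, take x = u′, with u as in (ii). The ends of the path lie in column i + 1 or i + 2, and there is no path (i).

In both cases y ↦ x is a bijection. So these paths cover the differences (h,0) and (h,1).

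The paths assigned to each y are vertex-disjoint. For each kind of path, the first and last vertices depend bijectively on y. The short paths have total length e, and all have length 2 except for one single arc when e is odd. This proves the lemma in cases (a) and (b).

**Case (c).** Here m = 6, r = 0 and e = 4. By (F) and Lemma 5, Circ(6; {1,2})[2]\* decomposes into eight F₂-factors. Keep seven and call the eighth S. Assign to each y the two paths

y, S(y), S(y)′ and y′ + (3,0), y′, y′ + (3,1).

They are disjoint because the columns of y and S(y) differ by ±1 or ±2. They form the required system of type (2,2). ∎

## 4. Proof of Theorem 1

By (A), [4] and [6] are not solvable. For the converse we use induction on n = |F|. A *split* of F is a partition of its cycles into two collections, and its *gap* is the absolute difference of their orders.

By (A), (B), (C) and (E), we may assume that:

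- F has at least three cycles, not all of the same length;
- n ≥ 19;
- n is odd or divisible by 4.

By induction, every nonempty proper subcollection of the cycles of F is solvable unless it is [4] or [6].

Suppose F has a cycle of length t > n/2. The remaining cycles, of which there are at least two, form a solvable F₁ of order s < t. If t is odd, then F₁ has no odd cycle and 0 ≤ t − 1 − s. If t is even, then F₁ has at most one odd cycle and 1 ≤ t − s. In both cases (D) applies. So we may also assume that **no cycle is longer than n/2.**

### Case 1: n ≡ 0 (mod 4)

All cycles are even. Choose a split F = F₁ ∪ F₂, with orders s ≤ t, whose gap k = t − s is as small as possible. Then k = n − 2s is divisible by 4.

If k = 0, both parts have order at least 10. They are therefore solvable, and Lemmas 4 and 3 apply.

Now let k ≥ 4. Since t > n/2, F₂ has at least two cycles. Each has length at least k, since moving a shorter cycle to F₁ would reduce the gap. Thus t ≥ 2k and s ≥ k.

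Suppose s = k. Then F₂ = [s,s]. As the cycles of F are not all equal, F₁ can be divided into two nonempty collections. Adding one s-cycle to each gives a split of gap less than k, a contradiction.

Hence s > k, so 3s > n ≥ 20 and s ≥ 8. In particular F₁ is solvable. If s = 8, then k = 4 and t = 12.

Since t ≡ s (mod 4), either (a) or (c) of Lemma 6 holds. Since e ≡ k ≡ 0 (mod 4), we have e = 4. The resulting type is (2r, 2r, 2, 2), or (2,2) when r = 0.

Take two cycles of F₂, each of length at least k = 4r + 4. Assign to each an entry 2 and, if r ≥ 1, an entry 2r. The weight on each is 4 when r = 0, and 2r + 6 ≤ 4r + 4 when r ≥ 1. So the type fits F, and Lemma 3 applies.

### Case 2: n odd

Now F has exactly one odd cycle. If some split has gap 1, both parts have order at least 9 and are solvable. The type (1) fits F, by assigning its entry to the odd cycle, so Lemmas 4 and 3 apply. We may therefore assume that **no split has gap 1.**

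Among the subcollections that contain the odd cycle and have order less than n/2, choose F₁ of maximum order s. It is solvable because its order is odd. Let F₂ consist of the remaining cycles, and put t = |F₂| and k = t − s.

The cycles of F₂ are even, and there are at least two of them. Let Z be a shortest one, of length L. By maximality, s + L > n/2. Hence the split into F₁ ∪ Z and F₂ − Z has gap

k′ = (s + L) − (t − L) = 2L − k > 0.

Both k and k′ are odd and different from 1. So 2L ≥ 6, and F₂ has no 2-cycle.

**Subcase 2.1: s ≥ 9.** Apply Lemma 6(a). Here e ∈ {1,3,5}. If e = 5, then j = 2 and so s ≥ 11.

Assign the entry 1 to the odd cycle. Since 2L > k > 4r and L is even, we have L ≥ 2r + 2. So, if r ≥ 1, we can assign the two entries 2r to two different cycles of F₂.

It remains to place (e − 1)/2 ≤ 2 entries of weight 4. If r = 0, or if F₂ has at least four cycles, then two cycles of F₂ are still unused, and each can take one such entry.

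Otherwise F₂ has at most three cycles, and their total unused length is

t − 2(2r + 2) = s + e − 4.

Filling a cycle with entries of weight 4 wastes at most 2. So there is room for at least ⌈(s + e − 10)/4⌉ such entries. This number is at least 1 when e = 3 and at least 2 when e = 5. Thus the type fits F, and Lemma 3 applies.

In the remaining subcases s ≤ 7. Since t ≥ 2L, we have k′ ≤ s, so k′ ∈ {3,5,7}.

**Subcase 2.2: s ≤ 7 and F has no 2-cycle.** By (E), we may assume n > 100. Then L > n/2 − s > 43. Both parts of the split into F₂ − Z and F₁ ∪ Z are solvable.

The larger part has order s + L > 50 ≥ 8(k′ − 1). Lemma 4, applied to this part, gives a type consisting of k′ entries 1. Assign one to the odd cycle and the others to Z. The weight on Z is even and at most 18, so the type fits F. Lemma 3 applies to this split.

**Subcase 2.3: s ≤ 7 and F has a 2-cycle.** Every 2-cycle lies in F₁. Moving one from F₁ ∪ Z to F₂ − Z gives a split of gap |k′ − 4|. This gap is not 1, so k′ = 7. It follows that s = 7 and F₂ = [L,L].

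There is only one 2-cycle, since moving two would give gap 1. Hence F = [5, 2, L, L].

Now use the split into [5] and [2,L,L]. For this split m = L + 1 is odd, so Lemma 6(b) applies, with r = L/2 − 1 and e = 1. The type is (L − 2, L − 2, 1), with weights L, L and 3. It fits F, and Lemma 3 applies.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

All graphs in this section are undirected. We use the following amalgamation theorem of Hilton and Johnson [7].

**(G)** Let n be odd and N < n. Colour the edges of K_N with (n − 1)/2 colours so that each colour class has maximum degree at most 2 and has between 2N − n and N − 1 edges. Then the colouring extends to a 2-factorization of Kₙ in which each class has exactly one more cycle than it had in K_N.

Let F′ consist of the even cycles of F. If F′ is empty, we use a Hamilton decomposition of Kₙ. Otherwise write n = 2m + s, with m even and s ∈ {3,5}. Then |F′| ≤ n − 11 ≤ 2m − 6.

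By (G), it suffices to decompose K_{2m} into m + (s − 1)/2 classes, each of which

- has maximum degree at most 2;
- has at least 2m − s edges;
- has cycles forming exactly a copy of F′.

Such a class has fewer than 2m edges because F′ is not spanning. Its one new cycle in Kₙ then has length n − |F′|, as required.

We work on Z_m × Z₂ and call the edge inside a column a *rung*.

**The main classes.** Walecki's paths

i, i+1, i−1, i+2, …, i + m/2 (0 ≤ i < m/2)

decompose K_m. Each u ∈ Z_m is an end of exactly one of them, and the end edge there is {u, u+1}. Delete both end vertices of each path to obtain paths Qᵢ with m − 3 edges. These paths decompose K_m − C_m.

Regard Qᵢ as an initial segment of an auxiliary cycle of length m − 1. Apply the construction of Lemma 5 to F′ followed by one more even cycle. Then forget directions and restrict to Qᵢ[2].

This splits Qᵢ[2] into two classes, each with 2m − 6 edges, consisting of F′, at most one nontrivial path, and isolated vertices. In an end column of Qᵢ there are two possibilities:

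- the column is *open*: both vertices have degree 1 in both classes;
- the column is *closed*: the degrees are (2,0) in one class and (0,2) in the other.

We now have m main classes. Each needs 6 − s more edges.

**The extra classes.** By Lemma 5, C_m[2] splits into two copies of the union of F′ and a cycle of length 2m − |F′| ≥ 6. Take (s − 1)/2 of these copies and delete one edge from the additional cycle in each. When s = 5, choose the two deleted edges between different pairs of columns. These are the remaining classes.

**The leftover edges.** Let E_u be the set of unused edges between columns u and u + 1. Then |E_u| ≤ 1 when s = 5, and |E_u| ∈ {2,3} when s = 3.

We give E_u and the rung of column u to the two main classes coming from the Walecki path that ends at u. In these classes the vertices of column u are isolated, and column u + 1 is an end column.

- If column u + 1 is closed, give each edge of E_u to the class in which its endpoint in that column is isolated.
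- If it is open and |E_u| ≤ 2, give at most one edge to each class.
- If it is open and |E_u| = 3, give two disjoint edges to one class and the third edge to the other.

Then give the rung to a class that received at most one edge of E_u. No cycle is created, and all degrees remain at most 2.

If s = 5, we can give each main class one of the two rungs belonging to its Walecki path. This is the one further edge it needs.

If s = 3, we can arrange at each end that both classes receive at least one edge and a prescribed class receives at least two. There are three cases:

- if E_u is divided as 2 + 1, the rung makes the division 2 + 2;
- if it is divided as 1 + 1, give the rung to the prescribed class;
- if it is divided as 2 + 0, the rung makes the division 2 + 1. We choose which class gets two edges by first interchanging, if necessary, the two vertices of column u + 1 in the colouring of Qᵢ[2].

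Prescribing different classes at the two ends gives each class at least three further edges.

The required decomposition of K_{2m} therefore exists, and (G) completes the proof. ∎
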